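\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Local $h$-vectors of flag triangulations have no internal zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis conjectured that the local $h$-polynomial of a flag, vertex-induced triangulation of a simplex is $\gamma$-positive. We prove two consequences of this conjecture in every dimension, with no regularity hypothesis. The alternating partial sums of the first half of the local $h$-vector are nonnegative, and the local $h$-vector has no internal zeros. Both statements extend to relative local $h$-vectors. The proof uses Choi's Singer vanishing theorem to realize the first half of the local $h$-vector, up to a common factor, as the Betti numbers of a minimal free resolution. The conjecture itself remains open.
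\end{abstract}

\maketitle

\section{Introduction}

Let $V=\{1,\dots,d\}$, let $\Gamma$ be a triangulation of the simplex $2^V$, and write $\Gamma_U$ for the induced triangulation of a face $U\subseteq V$. Stanley \cite{Sta92} defined the local $h$-polynomial
\[
\ell(\Gamma;x)=\ell_0+\ell_1x+\cdots+\ell_dx^d=\sum_{U\subseteq V}(-1)^{d-|U|}\,h(\Gamma_U;x)
\]
in order to measure how $h$-vectors change under subdivision. Its coefficients satisfy $\ell_j=\ell_{d-j}$. They are nonnegative if $\Gamma$ is quasi-geometric, and the relative hard Lefschetz theorem shows that they are unimodal if $\Gamma$ is regular.

Little is known between these two cases. Every symmetric vector of nonnegative integers with $\ell_0=0$ comes from a quasi-geometric triangulation \cite{JMS19}. Athanasiadis asked whether unimodality holds for the smaller class of vertex-induced triangulations, which contains all geometric triangulations \cite[Question~3.5]{Ath12}. Larson and Stapledon proved that $\ell_1\le\ell_2$ in this class when $d\ge3$ \cite{LS25}.

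When $\Gamma$ is also flag, Athanasiadis conjectured much more, namely that the numbers $\xi_i$ defined by
\[
\ell(\Gamma;x)=\sum_{0\le i\le d/2}\xi_i\,x^i(1+x)^{d-2i}
\]
are nonnegative \cite[Conjecture~5.4]{Ath12}. This is known for $d\le4$ and for iterated edge subdivisions \cite{Ath12}, and for barycentric subdivisions \cite{JMS19}. It strengthens Gal's conjecture for flag spheres, which Choi recently proved for homology spheres over $\F_2$ \cite{Cho26}; see also \cite{AH26}. Choi's theorem gives $\xi_{d/2}\ge0$ for even $d$. The other $\xi_i$ are alternating sums of $\gamma$-numbers of flag spheres, so Gal's inequalities do not directly determine their signs.

We do not settle Athanasiadis's conjecture or his question. We prove a family of inequalities that the conjecture predicts, in all degrees and dimensions. Throughout, a \emph{flag triangulation} means a vertex-induced homology triangulation over $\F_2$ whose underlying complex is flag. This includes every geometric triangulation whose underlying complex is flag. Put
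\[
b_j=\ell_j-\ell_{j-1}+\cdots+(-1)^j\ell_0 .
\]

\begin{theorem}\label{thm:alternating}
Let $\Gamma$ be a flag triangulation of a simplex with $d$ vertices. Then $b_j\ge0$ for $0\le j\le d/2$. If $\ell_i\neq0$, then $b_j>0$ for all $j$ with $i\le j<d/2$.
\end{theorem}

\noindent For regular triangulations, the weak inequalities follow from unimodality. The strict ones do not, and they fail for regular triangulations that are not flag.

\begin{theorem}\label{thm:zeros}
The local $h$-vector of a flag triangulation has no internal zeros. That is, if $\ell_i\ne0$ and $i\le j\le d-i$, then $\ell_j>0$.
\end{theorem}

\noindent In particular, $\ell(\Gamma;x)$ vanishes if and only if the single coefficient $\ell_{\lfloor d/2\rfloor}$ vanishes.

Together with Choi's inequality, these results let us split off the first of the factors $1+x$ that the conjecture predicts. We set $\xi_{d/2}=0$ if $d$ is odd.

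\begin{corollary}\label{cor:factor}
For every flag triangulation $\Gamma$,
\[
\ell(\Gamma;x)=(1+x)\,b(x)+\xi_{d/2}\,x^{d/2},
\]
where $\xi_{d/2}\ge0$ and $b(x)$ is a polynomial with nonnegative coefficients and no internal zeros.
\end{corollary}

The proof has two steps. We complete $\Gamma$ to a flag sphere, and show that $\ell(\Gamma;x)$ is the Hilbert series of the cohomology of a square-zero linear form acting on an Artinian reduction of its face ring. We then deform this differential, with coefficients in a division ring, to one that is exact below the middle degree. Exactness comes from the Singer vanishing theorem of \cite{Cho26}, applied to all links. It holds for every linear system of parameters. This matters because local $h$-vectors require sparse systems of parameters, and sparseness is what limits the anisotropy arguments of \cite{LS25}.

All three statements also hold for relative local $h$-polynomials; see Remark~\ref{rem:relative}. These polynomials, introduced in \cite{Ath12,NS12}, describe how the local $h$-polynomial changes under further subdivision.

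\section{Preliminaries}

We refer to \cite{Sta96} for background on face rings. We write $\lk_KF$ and $\st_KF$ for the link and the closed star of a face $F$ in a simplicial complex $K$. The complex is \emph{flag} if every clique in its graph is a face. A \emph{homology $(n-1)$-sphere} is an $(n-1)$-dimensional complex in which the link of every face $F$, including the empty face, has the $\F_2$-homology of a sphere of dimension $n-1-|F|$. Links in a flag homology sphere are flag homology spheres, and they are induced subcomplexes.

\subsection{From triangulations to spheres}

A \emph{homology triangulation} of $2^V$ over $\F_2$ is a simplicial complex $\Gamma$ with an order-preserving map $\sigma\colon\Gamma\to2^V$ such that, for each $U\subseteq V$, the subcomplex $\Gamma_U=\sigma^{-1}(2^U)$ is an $\F_2$-homology ball of dimension $|U|-1$ with set of interior faces $\sigma^{-1}(U)$. It is \emph{vertex-induced} if $\sigma(F)=\bigcup_{v\in F}\sigma(\{v\})$ for every face $F$. The \emph{relative local $h$-polynomial} at a face $E$ is
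\[
\ell(\Gamma,E;x)=\sum_{\sigma(E)\subseteq U\subseteq V}(-1)^{d-|U|}\,h(\lk_{\Gamma_U}E;x).
\]
For $E=\varnothing$ this is $\ell(\Gamma;x)$.

It is convenient to work with the following invariant of spheres.

\begin{definition}
For a face $\Sigma$ of a flag homology $(n-1)$-sphere $K$, let
\[
\lambda(K,\Sigma;x)=\sum_{j=0}^n\lambda_jx^j=\sum_{F\subseteq\Sigma}(-1)^{|F|}(1+x)^{|F|}\,h(\lk_KF;x).
\]
\end{definition}

\noindent The Dehn--Sommerville relations give $\lambda_j=\lambda_{n-j}$.

\begin{lemma}\label{lem:sphere}
Let $E$ be a face of a flag triangulation $\Gamma$, and let $n=d-|E|$. There is a flag homology $(n-1)$-sphere $K$ with a face $\Sigma$ such that $\ell(\Gamma,E;x)=\lambda(K,\Sigma;x)$.
\end{lemma}

\begin{proof}
Introduce new vertices $u_1,\dots,u_d$, write $u_I=\{u_i:i\in I\}$, and put
\[
\Delta=\{u_I\cup G: I\subseteq V,\ G\in\Gamma_{V\setminus I}\}.
\]
Athanasiadis showed that $\Delta$ is a flag homology $(d-1)$-sphere \cite[Section~4]{Ath12}. Let $V'=V\setminus\sigma(E)$, and take $K=\lk_\Delta E$ and $\Sigma=u_{V'}$. For $J\subseteq V'$, sorting the faces of $\lk_Ku_J$ by their new vertices gives
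\[
h(\lk_Ku_J;x)=\sum_{I\subseteq V'\setminus J}x^{|I|}\,h\bigl(\lk_{\Gamma_{V\setminus(I\cup J)}}E;x\bigr).
\]
Substitute this into the definition of $\lambda$. For $M\subseteq V'$, the polynomial $h(\lk_{\Gamma_{V\setminus M}}E;x)$ then appears with coefficient $(x-(1+x))^{|M|}=(-1)^{|M|}$.
\end{proof}

\subsection{Singer vanishing}

The right-angled Coxeter group $W_K$ of a flag complex $K$ has a generator $s_v$ for each vertex, with relations $s_v^2=1$, and $s_vs_w=s_ws_v$ for each edge $vw$. Let $G_K$ be its commutator subgroup. It has finite index, and the real moment-angle complex of $K$ is a finite classifying space for it. If $L$ is an induced subcomplex of $K$, then $W_L\subseteq W_K$ and $G_L\subseteq G_K$.

For each subgroup $H$ of $G_K$, the group algebra $\F_2H$ embeds in a \emph{Hughes-free division ring} $D_H$. We use only two properties of these rings, both recalled in \cite[Section~3]{Cho26}. First, $D_H$ is unique up to an isomorphism fixing $\F_2H$. Second, the division subring of $D_{G_K}$ generated by $\F_2H$ is $D_H$.

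\begin{theorem}[Choi {\cite[Proposition~4.5 and Lemma~4.6]{Cho26}}]\label{thm:choi}
If $L$ is a flag homology $(m-1)$-sphere, then $H^j(G_L;D_{G_L})=0$ for $2j\neq m$.
\end{theorem}

From now on, we fix a flag homology $(n-1)$-sphere $K$. Put $D=D_{G_K}$ and
\[
\cU=\F_2W_K\otimes_{\F_2G_K}D .
\]
This is a nonzero finite-dimensional right vector space over $D$, and $W_K$ acts on it by $D$-linear maps. The operators $t_v=1+s_v$ satisfy $t_v^2=0$, and $t_vt_w=t_wt_v$ for each edge $vw$. Unadorned tensor products are over $\F_2$.

\begin{lemma}\label{lem:links}
Let $F$ be a face of $K$ and let $L=\lk_KF$. The complex $\F_2[L]\otimes\cU$, graded by degree in the face ring and with differential $\sum_{v\in L}x_v\otimes t_v$, has no cohomology in degrees less than $(n-|F|)/2$.
\end{lemma}

\begin{proof}
The polyhedral product $(\mathbb{RP}^\infty,*)^L$ is a classifying space for $W_L$; see \cite[Section~2]{Cho26}. Its cells $e_\beta$ are indexed by the nonzero monomials $x^\beta$ of $\F_2[L]$. Each subspace $(\mathbb{RP}^\infty)^G$, for $G\in L$, lifts to copies of $(S^\infty)^G$ in the universal cover. Hence the cellular boundary there is, modulo $2$,
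\[
\partial e_\beta=\sum_{v:\,\beta_v>0}(1+s_v)\,e_{\beta-\mathbf{1}_v},
\]
where $\mathbf{1}_v$ is the exponent vector of $x_v$. The complex in the statement therefore computes $H^*(W_L;\cU)$.

Since $G_K$ is normal in $W_K$, the $G_L$-module $\cU$ is the direct sum of the submodules $w\otimes D$, where $w$ runs over coset representatives. An element $g\in G_L$ acts on $w\otimes D$ as left multiplication by $w^{-1}gw$. Now $D$ is a left vector space over $D_{w^{-1}G_Lw}$, and by uniqueness conjugation extends to an isomorphism from $D_{G_L}$ to this division ring. Thus, as a $G_L$-module, $\cU$ is a direct sum of copies of $D_{G_L}$.

Cohomology of $G_L$ commutes with direct sums, because $G_L$ has a finite classifying space. Theorem~\ref{thm:choi} now gives $H^j(G_L;\cU)=0$ for $2j<n-|F|$. The Lyndon--Hochschild--Serre spectral sequence gives the same vanishing for $W_L$.
\end{proof}

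\section{The square-zero form of a face}

Fix a face $\Sigma=\{u_1,\dots,u_r\}$ of $K$. In this section we express $\lambda(K,\Sigma;x)$ as the Hilbert series of the cohomology of a linear form. We begin with the analogue for $K$ of Stanley's special systems of parameters \cite{Sta92}.

\begin{lemma}\label{lem:lsop}
There are a finite field $k$ of characteristic $2$ and a linear system of parameters $\theta=(\theta_1,\dots,\theta_n)$ for $k[K]$ such that $x_{u_i}^2\in(\theta)$ for $1\le i\le r$.
\end{lemma}

\begin{proof}
Extend $\Sigma$ to a facet $\{u_1,\dots,u_n\}$. Let $X_i$ consist of $u_i$ and the vertices not adjacent to it, and consider forms $\theta_i=\sum_{v\in X_i}c_{iv}x_v$.

For a face $G$, let $I$ be the set of $i$ with $X_i\cap G=\varnothing$. Then $G$ and $u_I$ are disjoint and their union is a clique, so $|G|\le n-|I|$. Thus $G$ meets at least $|G|$ of the sets $X_i$. By Hall's theorem, for every facet the corresponding maximal minor of $(c_{iv})$ is a nonzero polynomial over $\F_2$ in the $c_{iv}$.

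Over a large enough finite field $k$ of characteristic $2$, we can choose the $c_{iv}$ so that none of these minors vanishes. Then $\theta$ is a linear system of parameters. The minor for $\{u_1,\dots,u_n\}$ is $\prod_ic_{iu_i}$, so $c_{iu_i}\ne0$. Finally, $x_{u_i}\theta_i=c_{iu_i}x_{u_i}^2$ in $k[K]$.
\end{proof}

Fix such $k$ and $\theta$, and put $R=k[K]$ and $A=R/(\theta)$. Let $z_i\in A$ be the class of $x_{u_i}$. For $I\subseteq[r]=\{1,\dots,r\}$, write
\[
z_I=\prod_{i\in I}z_i,\qquad R_I=k[\st_Ku_I],\qquad A_I=R_I/\theta R_I .
\]
We use the following standard facts about homology spheres; see \cite{Sta96} and \cite[Lemmas~2.3 and~2.6]{AH26}. Each $R_I$ is a free $k[\theta]$-module, and $A_I$ has Hilbert series $h(\lk_Ku_I;x)$. Multiplication followed by projection to the degree $n$ part gives a nondegenerate symmetric pairing $\langle\ ,\ \rangle$ on $A$. The annihilator of $z_I$ in $A$ is the kernel of the restriction map $A\to A_I$.

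\begin{lemma}\label{lem:lift}
Let $I\subseteq[r]$, and let $f\in A$ be a homogeneous element with $z_jz_If=0$ for all $j\in[r]\setminus I$. Then there is $f'\in A$ of the same degree with $z_If'=z_If$ and $z_jf'=0$ for all $j\in[r]\setminus I$.
\end{lemma}

\begin{proof}
For disjoint subsets $S$ and $J$ of $[r]$, let $N_{S,J}\subseteq R_J$ be the ideal spanned by the monomials whose support lies in none of the stars $\st_Ku_j$ with $j\in S$. Since $K$ is flag, $\st_Ku_J\cap\st_Ku_i=\st_Ku_{J\cup\{i\}}$. So for $i\notin S\cup J$ there is an exact sequence
\begin{equation}\label{eq:N}
0\to N_{S\cup\{i\},J}\to N_{S,J}\to N_{S,J\cup\{i\}}\to0 .
\end{equation}
We have $N_{\varnothing,J}=R_J$, and the kernel of a surjection of graded free $k[\theta]$-modules is free. By induction on $|S|$, every $N_{S,J}$ is therefore free over $k[\theta]$. Hence \eqref{eq:N} stays exact for the quotients $\overline N_{S,J}=N_{S,J}/\theta N_{S,J}$.

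A second induction on $|S|$ shows that $\overline N_{S,J}$ embeds in $A_J$, with image the intersection of the kernels of the maps $A_J\to A_{J\cup\{j\}}$ for $j\in S$. The sequences also show that $\overline N_{S,\varnothing}\to\overline N_{S,J}$ is surjective.

Now take $S=[r]\setminus I$. By hypothesis, the image of $f$ in $A_I$ lies in $\overline N_{S,I}$. Any homogeneous preimage $f'\in\overline N_{S,\varnothing}$ has the required properties.
\end{proof}

By Lemma~\ref{lem:lsop}, $A$ is a graded module over $\Lambda=k[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$. Let $\Lambda_I=\Lambda/(z_j:j\notin I)$, which has Hilbert series $(1+x)^{|I|}$.

\begin{proposition}\label{prop:split}
There are graded $k$-vector spaces $P_I$ and an isomorphism of graded $\Lambda$-modules
\[
A\cong\bigoplus_{I\subseteq[r]}\Lambda_I\otimes_kP_I .
\]
\end{proposition}

\begin{proof}
We prove, by induction on dimension, that every graded $\Lambda$-submodule $B\subseteq A$ on which the pairing is nondegenerate has such a decomposition. Note that $A=B\oplus B^\perp$ as graded $\Lambda$-modules.

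Suppose $B\ne0$, and choose $I$ maximal with $z_IB\neq0$. Choose a graded subspace $P\subseteq B$ that multiplication by $z_I$ maps isomorphically onto $z_IB$. By maximality, Lemma~\ref{lem:lift} applies to each element of a homogeneous basis of $P$. After projecting the resulting elements to $B$, we may assume that $z_jP=0$ for all $j\notin I$.

The form $(p,p')\mapsto\langle z_Ip,p'\rangle$ on $P$ is nondegenerate. Indeed, if $p\neq0$, then $\langle z_Ip,f\rangle\ne0$ for some $f\in B$. Choosing $p'\in P$ with $z_Ip'=z_If$ gives $\langle z_Ip,p'\rangle=\langle z_Ip,f\rangle$.

Consider the multiplication map $\Lambda_I\otimes_kP\to B$. For $J,J'\subseteq I$, the pairing $\langle z_Jp,z_{I\setminus J'}p'\rangle$ vanishes unless $J\subseteq J'$, and equals $\langle z_Ip,p'\rangle$ if $J=J'$. The pullback of the pairing to $\Lambda_I\otimes_kP$ thus has a block triangular matrix with invertible diagonal blocks. So the map is injective, and the pairing is nondegenerate on its image. The induction hypothesis applies to the orthogonal complement of this image in $B$.
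\end{proof}

Let $\eta=z_1+\cdots+z_r$. Since the characteristic is $2$, we have $\eta^2=0$, so multiplication by $\eta$ makes $A$ a cochain complex.

\begin{corollary}\label{cor:eta}
For every $j$, we have $\dim_kH^j(A,\eta)=\lambda_j$.
\end{corollary}

\begin{proof}
If $I\neq\varnothing$, then $\Lambda_I$ is free over $k[\eta]/(\eta^2)$, as one sees by replacing one of its generators with $\eta$. Hence $H^*(A,\eta)\cong P_\varnothing$.

Let $p_I(x)$ be the Hilbert series of $P_I$. Multiplication by $z_J$ identifies $A_J$ with $z_JA$, up to a shift of degree by $|J|$. Proposition~\ref{prop:split} therefore gives
\[
h(\lk_Ku_J;x)=\sum_{I\supseteq J}(1+x)^{|I|-|J|}\,p_I(x).
\]
Multiplying by $(-1)^{|J|}(1+x)^{|J|}$ and summing over $J$, we get $\lambda(K,\Sigma;x)=p_\varnothing(x)$.
\end{proof}

\begin{remark}
Larson and Stapledon gave a related description of Stanley's local face module, as a subquotient of the Artinian reduction of the sphere obtained by coning over the boundary of $\Gamma$ \cite[Section~2]{LS25}. That sphere need not be flag, which is why we use the one in Lemma~\ref{lem:sphere}.
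\end{remark}

\section{Deforming the differential}

We now place $(A,\eta)$ in a family of complexes that is exact below the middle degree, and read off the inequalities from a minimal model of the family. The idea of deducing inequalities from the partial exactness of a complex of Bernstein--Gelfand--Gelfand type is familiar from generic vanishing theory; see \cite{LP10}. Cochains of $(\mathbb{RP}^\infty,*)^K$ with local coefficients are also used to study face rings in \cite{AH26}.

\subsection{An exact family}

Let $a=(a_v)$ be commuting variables indexed by the vertices of $K$. For a graded $R$-module $M$, put
\[
C(M)=M\otimes\cU\otimes\F_2[a],\qquad \delta=\sum_vx_v\otimes t_v\otimes a_v,
\]
with cohomological degree given by the degree in $M$. We have $\delta^2=0$, because $t_v^2=0$ and, for $v\ne w$, either $t_v$ and $t_w$ commute or $x_vx_w=0$. The functor $C$ is exact.

\begin{proposition}\label{prop:CA}
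We have $H^j(C(A),\delta)=0$ for $j<n/2$.
\end{proposition}

\begin{proof}
We first prove the same statement for $C(R)$. This complex is a direct sum of copies of $\F_2[K]\otimes\cU\otimes\F_2[a]$. Give $x^\beta\otimes\cU\otimes a^\gamma$ the multidegree $\beta-\gamma$, which $\delta$ preserves.

Fix a multidegree $\alpha$, and let $\alpha^+$ be its coordinatewise maximum with $0$. The part of multidegree $\alpha$ is isomorphic to $x^{\alpha^+}\F_2[K]\otimes\cU$, with differential $\sum_vx_v\otimes t_v$. It is zero unless the support $F$ of $\alpha^+$ is a face, and in that case it is
\[
x^{\alpha^+}\F_2[x_v:v\in F]\otimes\F_2[\lk_KF]\otimes\cU .
\]
Filter it by degree in the variables $x_v$ with $v\in F$. The filtration is finite in each cohomological degree. Its graded pieces are sums of copies of the complex in Lemma~\ref{lem:links}, shifted up by at least $|F|$. So there is no cohomology in degrees less than $|F|+(n-|F|)/2$, and this number is at least $n/2$.

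Next, suppose that $C(M)$ has no cohomology in degrees less than $n/2$, and that a linear form $\theta_i$ is a nonzerodivisor on $M$. The sequence $0\to M(-1)\to M\to M/\theta_iM\to0$ gives an exact sequence
\[
H^j(C(M))\to H^j(C(M/\theta_iM))\to H^{j+1}(C(M(-1)))=H^j(C(M)).
\]
Thus $C(M/\theta_iM)$ also has no cohomology in degrees less than $n/2$. Since $\theta$ is a regular sequence on $R$, the proposition follows.
\end{proof}

Multiplication by $\eta$ commutes with $\delta$, so $\delta+\eta$ is another differential on $C(A)$.

\begin{proposition}\label{prop:deformed}
We have $H^j(C(A),\delta+\eta)=0$ for $j<n/2$.
\end{proposition}

\begin{proof}
Adjoin one more variable $y$, and let $C'=C(A)\otimes\F_2[y]$, with differential $\delta+y\eta$. This differential is homogeneous of degree $1$ in the variables $(a,y)$, so each $H^j(C')$ has a nonnegative grading in which $y$ has degree $1$.

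The quotient $C'/yC'$ is $(C(A),\delta)$. By Proposition~\ref{prop:CA}, multiplication by $y$ is surjective on $H^j(C')$ for $j<n/2$. Because the grading is bounded below, $H^j(C')=0$ for these $j$. The same then holds for $C'[y^{-1}]$.

The elements of $C'[y^{-1}]$ whose degree in $(a,y)$ equals their cohomological degree span a direct summand. Setting $y=1$ identifies this summand with $(C(A),\delta+\eta)$.
\end{proof}

\subsection{The minimal model}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a face of a flag homology $(n-1)$-sphere $K$, and put $c_j=\lambda_j-\lambda_{j-1}+\cdots+(-1)^j\lambda_0$.
\begin{enumerate}
\item We have $c_j\ge0$ for $0\le j\le n/2$.
\item If $\lambda_i\ne0$, then $c_j>0$ for $i\le j<n/2$, and $\lambda_j>0$ for $i\le j\le n-i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The complex $(C(A),\delta+\eta)$ consists of finitely generated free right modules over the Noetherian ring $D[a]$. Let $\cO=D[[a]]$ be the completion of this ring at the ideal generated by the central elements $a_v$. The Rees ring of that ideal is a quotient of a polynomial ring over $D$, and so is Noetherian. The Artin--Rees lemma therefore holds, and completion is exact on finitely generated modules, just as in the commutative case. By Proposition~\ref{prop:deformed}, the completed complex is exact in degrees less than $n/2$.

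The ring $\cO$ is a Noetherian local domain, with maximal ideal $\mathfrak m=(a)$ and residue division ring $D$. Whenever a differential has a unit as a matrix entry, we can split off a contractible summand $\cO\to\cO$. Repeating this, we obtain a homotopy equivalent complex of finitely generated free modules
\[
0\to Q^0\xrightarrow{\partial^0}Q^1\xrightarrow{\partial^1}\cdots\to Q^n\to0
\]
whose differentials have entries in $\mathfrak m$. Modulo $\mathfrak m$, the original complex is $(A\otimes\cU,\eta)$. So Corollary~\ref{cor:eta} gives
\[
\rank Q^j=N\lambda_j,\qquad\text{where } N=[k:\F_2]\cdot\dim_D\cU>0 .
\]

A Noetherian domain is an Ore domain, so $\cO$ has a division ring of fractions, which is flat over $\cO$. We compute ranks there. Exactness in degrees less than $n/2$ gives
\begin{equation}\label{eq:rank}
\rank\partial^j=Nc_j\qquad\text{for } j<n/2 .
\end{equation}
If $j=n/2$, then $Nc_j=\rank Q^j-\rank\partial^{j-1}\ge0$. This proves (1).

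Suppose that $j<n/2$ and $c_j=0$. Then $\partial^j=0$ by \eqref{eq:rank}, so $\partial^{j-1}$ is surjective by exactness, where we put $\partial^{-1}=0$. Its image lies in $Q^j\mathfrak m$, and hence $Q^j=0$ and $\lambda_j=0$. In other words, for $j<n/2$, the inequality $\lambda_j>0$ implies $c_j>0$.

If in addition $j+1\le n/2$, then (1) gives $\lambda_{j+1}=c_{j+1}+c_j>0$. Statement (2) follows by induction on $j$ and the symmetry $\lambda_j=\lambda_{n-j}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:alternating} and~\ref{thm:zeros}]
Apply Theorem~\ref{thm:main} to the pair $(K,\Sigma)$ given by Lemma~\ref{lem:sphere} for $E=\varnothing$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $(K,\Sigma)$ be as above. The definition of $\lambda$ gives $\ell(\Gamma;-1)=h(K;-1)$. For even $d$, it follows that $\xi_{d/2}=(-1)^{d/2}h(K;-1)$ is the top $\gamma$-number of $K$, which is nonnegative by \cite[Theorem~1.2]{Cho26}.

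For $d$ of either parity, $\ell(\Gamma;x)-\xi_{d/2}x^{d/2}$ is divisible by $1+x$. The quotient $b(x)$ is symmetric about $(d-1)/2$, and its coefficient of $x^j$ is $b_j$ for $j<d/2$. If $b_i\neq0$, then $\ell_{i'}\neq0$ for some $i'\le i$. The remaining claims therefore follow from Theorem~\ref{thm:alternating}.
\end{proof}

\begin{remark}\label{rem:relative}
Lemma~\ref{lem:sphere} applies to every face $E$. The same proofs therefore give Theorems~\ref{thm:alternating} and~\ref{thm:zeros} and Corollary~\ref{cor:factor} for $\ell(\Gamma,E;x)$, with $d$ replaced by $d-|E|$.
\end{remark}

\section{Unimodality and $\gamma$-positivity}

The strict inequalities in Theorem~\ref{thm:alternating} require flagness. The stellar subdivision of the simplex at an interior point is regular and has $\ell(\Gamma;x)=x+x^2+\cdots+x^{d-1}$. For $d\ge5$ it satisfies $\ell_1\neq0$ and $b_2=0$. We do not know whether the weak inequalities, or Theorem~\ref{thm:zeros}, hold for all vertex-induced triangulations. Both would follow from a positive answer to \cite[Question~3.5]{Ath12}.

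In terms of the local $\gamma$-vector, Theorem~\ref{thm:alternating} says that
\[
\sum_{i\le j}\binom{d-2i-1}{j-i}\,\xi_i\ge0\qquad\text{for } j<d/2 .
\]
These conditions do not imply unimodality. For instance, the vector
\[
(0,2,3,2,2,2,3,2,0)
\]
satisfies the conclusions of both theorems and of Corollary~\ref{cor:factor}, with $d=8$. Whether the local $h$-vector of every flag triangulation is unimodal, and whether it is $\gamma$-positive, remain open questions.

\end{document}
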